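\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\Level}{\mathit{Level}}
\newcommand{\reqcost}{\mathsf{ReqCost}}

\begin{document}
\title{Optimal Online Metric Matching \\ on $\Delta$-ary HSTs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Online Metric Matching on $\Delta$-ary HSTs}
\institute{}
\maketitle

\begin{abstract}
In online metric matching, each arriving request must at once be given its own server, and the aim is to keep the total distance between requests and their servers small. Gor, Roy, and Varadarajan recently used the reassignment framework of Bansal et al.\ to obtain an expected competitive ratio of $O((\log\Delta)\log\log\Delta)$ on $2$-HSTs with at most $\Delta$ children per node.

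We give a short, self-contained proof of their theorem by analyzing a different algorithm in the same framework. The proof yields the ratio $36\ln\Delta+14$, which is optimal up to a constant factor. Requests choose servers in a fixed order, each using its own random ranking. This removes the need for a coupling argument, and the cost of a request is then bounded by a telescoping sum.
\end{abstract}

\section{Introduction}
An instance of \textit{Online Metric Matching} consists of a set $\cS$ of $n$ servers in a metric space with distance $d$, and a sequence $\cR=(r_1,\dots,r_m)$ of $m\le n$ requests. The servers are known from the start. The requests are revealed in order, and each must be matched permanently to an unused server before the next one is seen. The cost is the sum of the distances between matched pairs. A randomized algorithm has \textit{expected competitive ratio} at most $\rho$ if its expected cost on every instance is at most $\rho\cdot\OPT$, where $\OPT$ is the minimum cost of a matching of $\cR$ into $\cS$. The adversary is oblivious: the instance is fixed before the algorithm makes any random choice.

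Kalyanasundaram and Pruhs~\cite{KP93} and Khuller et al.~\cite{KMV94} showed that the best deterministic ratio is $2n-1$. For randomized algorithms, Meyerson et al.~\cite{MNP06} proved an upper bound of $O(\log^3 n)$ by embedding the metric into a hierarchically separated tree (HST), and gave a lower bound of $\Omega(\log n)$ on the uniform metric. Bansal et al.~\cite{BBGN14} improved the upper bound to $O(\log^2 n)$ through an $O(\log n)$-competitive algorithm for $2$-HSTs. They first design an algorithm that may reassign earlier requests at a price, and then simulate it online.

Trees with at most $\Delta$ children per node arise when one embeds doubling metrics, and on such trees the ratio need not grow with $n$. Gupta and Lewi~\cite{GL12} obtained $O(\log\Delta)$ when edge lengths shrink by a factor $\Omega(\log\Delta)$ from one level to the next. Recently, Gor, Roy, and Varadarajan~\cite{GRV26} treated $2$-HSTs, where this factor is only $2$. Their main theorem gives the ratio $O((\log\Delta)\log\log\Delta)$ within the reassignment framework. We know of no other proof of that bound.

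\subsection{Our Contribution}
We give a simpler proof of the theorem of Gor et al., and it also removes the factor $\log\log\Delta$.

\begin{theorem}\label{thm:main}
On $\Delta$-ary $2$-HSTs, the reassignment framework yields a randomized online metric matching algorithm whose expected competitive ratio is at most $36\ln\Delta+14$.
\end{theorem}

The dependence on $\Delta$ is optimal by the lower bound of~\cite{MNP06}, since a uniform metric on $\Delta$ points is a $\Delta$-ary HST of height one.

The proof in~\cite{GRV26} has to overcome two difficulties. The first is that a request's random choices affect other requests, and through them the order in which its own options disappear. This is resolved there by a coupling, established by induction over transcripts of the algorithm. Our algorithm instead gives the requests a strict order of priority. A request's options at a given level are then independent of its random choices at that level, and there is nothing to couple.

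The second difficulty is that a request makes many short moves. In~\cite{GRV26} these are controlled by a system of special layers $\Theta(\log\log\Delta)$ levels apart, a halving argument in each layer, and a recursion across layers. We instead give the servers random scores, and let a request hold the available server of highest score. Its expected movement is bounded by a multiple of the expected loss in score (Lemma~\ref{lem:key}), and the losses telescope.

Several ingredients come from earlier work. The framework, the levels of requests, and the optimality of the final matching are due to Bansal et al.~\cite{BBGN14}. We use the cost model of Gor et al.~\cite{GRV26} and follow their accounting by request and level. The conversion to an online algorithm goes back to~\cite{KP93,KMV94}, and Lemma~\ref{lem:mono} is a monotonicity argument of the kind used for \textsc{Ranking}~\cite{KVV90}. Stabilizing a maximizer by exponential noise is the idea of Follow the Perturbed Leader~\cite{KV05}. Bounding movement through nested sets by integrating by parts and telescoping an expected maximum is how Bubeck et al.~\cite{BKLLS20} analyze the Steiner point. What we add is the priority order with independent rankings, and a choice of noise suited to an HST. None of these works is needed to check the proof.

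\section{Notation and Preliminaries}
Consider a rooted tree whose leaves all have depth $\lambda$. We write $T_v$ for the subtree rooted at a node $v$, and $h(v)$ for the height of $v$; leaves have height $0$. The tree is a \emph{$2$-HST} if, after scaling, the edge from each non-root node $v$ to its parent has length $2^{h(v)}$. It is \emph{$\Delta$-ary} if no node has more than $\Delta$ children. Servers and requests are located at leaves, possibly many at one leaf. We write $\cS(v)$ and $\cR(v)$ for those located in $T_v$, and $\cS(r,\ell)$ for $\cS(u)$ when $u$ is the ancestor of request $r$ at height $\ell$.

The path between two leaves $x,y$ has two halves of equal length, so
\begin{equation}\label{eq:dist}
 d(x,y)=2\sum_{v:\ x\in T_v,\ y\notin T_v}2^{h(v)}.
\end{equation}
If their least common ancestor has height $\ell$, this equals $D_\ell:=\sum_{j=1}^{\ell}2^j<2\cdot 2^\ell$.

An exponential random variable $Y$ of mean $\theta$ has density $p(y)=e^{-y/\theta}/\theta$ on $y\ge0$, so that $\Pr[Y>y]=\theta\,p(y)$. We also use the standard fact that the maximum of $N$ independent copies of $Y$ has mean $\theta\sum_{i=1}^N 1/i\le\theta(1+\ln N)$.

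\subsection{The Reassignment Framework}
In the \emph{reassignment model}~\cite{BBGN14,GRV26}, an algorithm responds to $r_t$ with a matching $M_t$ of $r_1,\dots,r_t$ into $\cS$. It pays for assigning $r_t$, and it pays $d(s,s')$ for moving an earlier request from server $s$ to server $s'$. Its cost at time $t$ is thus
\begin{equation}\label{eq:step}
 d\big(r_t,M_t(r_t)\big)+\sum_{i<t}d\big(M_{t-1}(r_i),M_t(r_i)\big).
\end{equation}
The framework has two steps: bound the cost of an algorithm in this model, and convert it into an online algorithm that costs no more.

\section{Our Algorithm in the Reassignment Model}\label{sec:alg}

\paragraph{Random rankings.}
A \emph{random ranking at a node $u$} is the following ordering of $\cS(u)$. For each proper descendant $v$ of $u$, draw an independent exponential weight $Y_v$ of mean $(2/3)^{j}$, where $j=h(u)-h(v)$ is the depth of $v$ below $u$. The \emph{score} of a server is the sum of the weights on the path from its leaf to $u$. Order the servers by decreasing score, breaking ties by a fixed order on $\cS$. For a nonempty $A\subseteq\cS(u)$, let $\best(A)$ be the first server of $A$ in this ordering, and let $f(A)$ be its score.

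\paragraph{The algorithm.}
On arrival, a request draws an independent ranking at each of its ancestors, and it keeps these rankings for good. The matching is then rebuilt from the leaves up, as shown in Algorithm~\ref{alg:main}. In round $\ell$, the requests that are still waiting take turns in order of arrival. Each takes its best free server in $\cS(r,\ell)$, if there is one.

\begin{algorithm}[ht]
\caption{Reassignment by Random Rankings}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{On arrival of $r_t$:}
\For{$\ell=0,\dots,\lambda$}
  \State Draw a random ranking $\pi_{\ell,t}$ at the ancestor of $r_t$ at height $\ell$
\EndFor
\State $F\gets\cS$; \ $W\gets\{r_1,\dots,r_t\}$ \Comment{free servers, waiting requests}
\For{$\ell=0,\dots,\lambda$} \Comment{round $\ell$}
  \For{$i=1,\dots,t$} \Comment{turn $(\ell,i)$}
    \State $A\gets F\cap\cS(r_i,\ell)$ \Comment{available servers}
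    \If{$r_i\in W$ and $A\neq\emptyset$}
      \State $M_t(r_i)\gets\best(A)$ under $\pi_{\ell,i}$; \ $\Level_t(r_i)\gets\ell$
      \State Remove $r_i$ from $W$ and $M_t(r_i)$ from $F$
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We call the computation of $M_t$ \emph{run $t$}. It matches all $t$ requests, because $\cS(r_i,\lambda)=\cS$ and $t\le n$. To compare runs $t-1$ and $t$ turn by turn, we let run $t-1$ do nothing during the turns of $r_t$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $F,W$ refer to run $t-1$ and $F',W'$ to run $t$. Before and after every turn, $F'\subseteq F$ and $W'\supseteq W$. In particular, $\Level_t(r)$ is non-decreasing in $t$ for each request $r$.
\end{lemma}
\begin{proof}
The inclusions hold initially. Suppose that they hold before a turn of request $r$, so that the available sets satisfy $A'\subseteq A$. If run $t-1$ gives $r$ a server $s$ that lies in $F'$, then $r\in W'$ and $s=\best(A)=\best(A')$, so run $t$ also takes $s$. This preserves $F'\subseteq F$. If run $t$ matches $r$ and $r\in W$, then $A\supseteq A'\ne\emptyset$, so run $t-1$ also matches $r$. This preserves $W'\supseteq W$.
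\qed
\end{proof}

\section{Analysis of the Reassignment Algorithm}
We first show that the final matching is optimal. This reduces the analysis to showing that a request pays $O(2^\ell\log\Delta)$ in expectation while its level is $\ell$. We then prove that bound, and finally convert the algorithm into an online one.

\subsection{Local Allocation Property}

\begin{lemma}[Local Allocation]\label{lem:local}
For every choice of rankings, $\sum_{r\in\cR}D_{\Level_m(r)}=\OPT$.
\end{lemma}
\begin{proof}
Consider run $m$. If $r$ takes a server $s$ in round $\ell\ge1$, then $s$ was free at the turn of $r$ in round $\ell-1$. Hence $s\notin\cS(r,\ell-1)$ and $d(r,s)=D_\ell$. A pair matched in round $0$ has distance $0=D_0$. So the sum is the cost of $M_m$.

Now fix a node $v$. No pair matched in rounds $0,\dots,h(v)$ has exactly one member in $T_v$. After round $h(v)$, either no request of $\cR(v)$ is waiting or no server of $\cS(v)$ is free. Thus $M_m$ matches exactly $\max\{0,|\cR(v)|-|\cS(v)|\}$ requests of $\cR(v)$ outside $T_v$, and no matching has fewer. This holds for every $v$, so $M_m$ is optimal by Eq.~\ref{eq:dist}.
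\qed
\end{proof}

\subsubsection{Total Cost in the Reassignment Model.}
Let $\reqcost(r,\ell)$ be the total amount paid for request $r$ in Eq.~\ref{eq:step} over the times $t$ with $\Level_t(r)=\ell$. Levels never decrease, so a request at level $0$ has held only servers at its own leaf, and $\reqcost(r,0)=0$. Put $\rho=36\ln\Delta+14$. In Section~\ref{sec:reqcost} we prove that, for $\ell\ge1$,
\begin{equation}\label{eq:reqcost}
 \E[\reqcost(r,\ell)]\le\rho\cdot2^\ell\cdot\Pr[\Level_m(r)\ge\ell].
\end{equation}
By Lemma~\ref{lem:local}, the expected total cost of Algorithm~\ref{alg:main} is then at most
\begin{equation}\label{eq:total}
 \rho\sum_{r\in\cR}\sum_{\ell=1}^{\lambda}2^\ell\Pr[\Level_m(r)\ge\ell]
 =\rho\cdot\E\Big[\sum_{r\in\cR}D_{\Level_m(r)}\Big]=\rho\cdot\OPT.
\end{equation}

\subsection{Bounding $\reqcost(r,\ell)$}\label{sec:reqcost}
The following lemma is the core of the proof. It concerns one ranking and a sequence of sets that does not depend on that ranking.

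\begin{lemma}\label{lem:key}
Let $u$ be a node of height $\ell\ge1$, and let $\cS(u)\supseteq A_1\supseteq\dots\supseteq A_q\ne\emptyset$ be fixed sets. For a random ranking at $u$,
\[
 \E\Big[\sum_{k=1}^{q-1}d\big(\best(A_k),\best(A_{k+1})\big)\Big]\le(36\ln\Delta+12)\cdot2^\ell .
\]
\end{lemma}
\begin{proof}
Dropping repeated sets does not change the sum, and by the triangle inequality, inserting intermediate sets cannot decrease it. So we may assume that each step deletes exactly one server.

\paragraph{One deletion.}
Consider a step from $A$ to $B=A\setminus\{x\}$, and let $g=f(A)-f(B)\ge0$ be the loss in score. For $1\le j\le\ell$, let $v_j$ be the ancestor of $x$ at depth $j$ below $u$, and define the event
\[
 \mathsf{X}_j:=\quad \best(A)=x\ \text{ and }\ \best(B)\notin\cS(v_j).
\]
We claim that
\begin{equation}\label{eq:exit}
 (2/3)^j\,\Pr[\mathsf{X}_j]\le\E[g].
\end{equation}
Condition on all weights except $Y=Y_{v_j}$, which has mean $\theta=(2/3)^j$ and density $p$, and regard everything as a function of the value $y$ of $Y$. This weight is added to the scores of exactly the servers in $\cS(v_j)$. Hence $f(A)$ is continuous and piecewise linear in $y$, with slope $\mathbf{1}[\best(A)\in\cS(v_j)]$ except at one possible breakpoint, and likewise for $B$. Since $\best(A)=\best(B)$ unless $\best(A)=x$, away from the breakpoints we have
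\[
 g'(y)=\mathbf{1}[\best(A)\in\cS(v_j)]-\mathbf{1}[\best(B)\in\cS(v_j)]=\mathbf{1}[\mathsf{X}_j].
\]
Using $g(0)\ge0$ and $\Pr[Y>y]=\theta\,p(y)$, we get
\[
 \E[g(Y)]=g(0)+\int_0^\infty g'(y)\Pr[Y>y]\,dy
 \ \ge\ \theta\int_0^\infty g'(y)\,p(y)\,dy=\theta\Pr[\mathsf{X}_j].
\]
Averaging over the other weights proves Inequality~\ref{eq:exit}. Together with Eq.~\ref{eq:dist}, it gives
\begin{align*}
 \E\big[d(\best(A),\best(B))\big]&=2\sum_{j=1}^{\ell}2^{\ell-j}\Pr[\mathsf{X}_j]\\
 &\le2\cdot2^\ell\,\E[g]\sum_{j\ge1}(3/4)^j\ =\ 6\cdot2^\ell\,\E[g].
\end{align*}

\paragraph{Summing over deletions.}
The losses $g$ of all the steps add up to $f(A_1)-f(A_q)\le f(A_1)$. A score consists of one weight from each depth, and there are at most $\Delta^j$ nodes at depth $j$ below $u$. Bounding each weight by the largest one at its depth yields
\begin{equation}\label{eq:max}
 \E[f(A_1)]\le\sum_{j\ge1}(2/3)^j\,(1+j\ln\Delta)=2+6\ln\Delta .
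\end{equation}
Multiplying by $6\cdot2^\ell$ completes the proof.
\qed
\end{proof}

The fixed order of turns lets us apply this lemma to each request separately.

\begin{lemma}\label{lem:reqcost}
Inequality~\ref{eq:reqcost} holds for every request $r=r_i$ and every $1\le\ell\le\lambda$.
\end{lemma}
\begin{proof}
Condition on all rankings except $\pi_{\ell,i}$. Each run starts from scratch and does not consult $\pi_{\ell,i}$ before turn $(\ell,i)$. So for every $t\ge i$, the conditioning determines whether $r$ is waiting at that turn of run $t$, and it determines the available set $A_t$ at that turn. It therefore determines the set $I$ of times $t$ with $\Level_t(r)=\ell$: these are the times at which $r$ is waiting and $A_t\ne\emptyset$.

If $I=\emptyset$, then $\reqcost(r,\ell)=0$. Otherwise, Lemma~\ref{lem:mono} shows that $I$ is an interval and that the sets $A_t$ are decreasing. At the first time in $I$, request $r$ pays at most $D_\ell<2\cdot2^\ell$. Indeed, $r$, its new server, and its previous server (if any) all lie below the ancestor of $r$ at height $\ell$. At each later time $t\in I$, it pays $d(\best(A_{t-1}),\best(A_t))$, where $\best$ refers to $\pi_{\ell,i}$. That ranking is independent of the conditioning, so Lemma~\ref{lem:key} bounds the expected sum of these later payments by $(\rho-2)\cdot2^\ell$.

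Hence $\E[\reqcost(r,\ell)]\le\rho\cdot2^\ell\cdot\Pr[I\ne\emptyset]$. Finally, $I\neq\emptyset$ implies $\Level_m(r)\ge\ell$, again by Lemma~\ref{lem:mono}.
\qed
\end{proof}

\subsection{Conversion to an Online Algorithm}\label{sec:conv}
By Lemma~\ref{lem:mono}, applied after the last turn, every server used by $M_{t-1}$ is used by $M_t$. So $M_t$ uses exactly one additional server $s^*$. The online algorithm simulates Algorithm~\ref{alg:main} and matches $r_t$ permanently to $s^*$. This is legal because, by induction, the servers it has used before are those of $M_{t-1}$.

To bound the cost, let $s_1=M_t(r_t)$. As long as $s_k$ is held by some request in $M_{t-1}$, let $s_{k+1}$ be the server of that request in $M_t$. No server repeats, since this successor map is injective and $s_1$ is not in its image. The sequence therefore ends, and it can end only at $s^*$. By the triangle inequality,
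\[
 d(r_t,s^*)\le d(r_t,s_1)+\sum_k d(s_k,s_{k+1}).
\]
The terms on the right are distinct terms of Eq.~\ref{eq:step}.

\subsection{Competitive Ratio}
By Section~\ref{sec:conv}, the online algorithm pays no more than Algorithm~\ref{alg:main} at each time. By Eq.~\ref{eq:total}, the latter pays at most $(36\ln\Delta+14)\cdot\OPT$ in expectation. This proves Theorem~\ref{thm:main}. \qed

\appendix
\section{Instances with Few Server Locations}
Suppose that only $k$ leaves of the $2$-HST carry servers. This setting was studied by Kalyanasundaram et al.~\cite{KPS23}, and Gor et al.~\cite{GRV26} obtain the ratio $O(\log k)$ for it by changing the spacing of their layers. Algorithm~\ref{alg:main} achieves this bound as it stands. At each depth at most $k$ weights contribute to any scores, so the right side of Inequality~\ref{eq:max} can be replaced by $2(1+\ln k)$. That inequality is the only place where the degree bound is used. The expected competitive ratio is therefore also at most $12\ln k+14$.

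\end{document}
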